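\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\numberwithin{equation}{section}

\newcommand{\id}{\operatorname{id}}
\newcommand{\asym}{\operatorname{ASym}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\gap}{\operatorname{gap}}

\begin{document}

\title[Alternating sign matrices]{Refined enumerations of alternating sign matrices: a combinatorial meaning for all coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fischer expanded a specialization of the polynomial that counts monotone
triangles in a binomial basis. She proved that the coefficient
$A(n;s_1,\ldots,s_c;i_1,\ldots,i_d)$ counts monotone trapezoids with prescribed top and bottom row,
provided that both index sequences are strictly increasing. We remove this
hypothesis: all $n^{c+d}$ coefficients are given by one signed enumeration of
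$n\times n$ matrices, which differ from alternating sign matrices only in the sign pattern of their
outer rows. For strictly increasing indices it reduces to Fischer's theorem without
cancellation. For weakly increasing indices and $c+d<n$ we obtain an interpretation
without signs. In general the signs cannot be avoided unless the polynomial hierarchy collapses,
because the vanishing of a coefficient turns out to be $\mathsf{C_=P}$--complete. We also extend the
near--symmetry of Fischer and Romik from $(c,d)=(0,2)$ to all $c$ and $d$, with a sharp threshold.
\end{abstract}

\maketitle

\section{Introduction}

A {\it monotone $(d,m)$--trapezoid} consists of strictly increasing rows of integers, of lengths
$d,d+1,\ldots,m$ from top to bottom, such that each row $(j_1,\ldots,j_r)$ {\it interlaces} the
row $(k_1,\ldots,k_{r+1})$ below it, that is $k_l\le j_l\le k_{l+1}$ for all $l$. For $d=0$ and
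$d=1$ one speaks of a {\it monotone triangle}. Let us call a finite sequence {\it alternating} if
its partial sums lie in $\{0,1\}$ and its total sum is $1$. An {\it alternating sign matrix} is a
square matrix with alternating rows and columns. Taking differences of the indicator vectors of
consecutive rows turns the monotone triangles with bottom row $(1,\ldots,n)$ into the
$n\times n$ alternating sign matrices. Their number $A_n=\prod_{j=0}^{n-1}(3j+1)!/(n+j)!$ was
determined by Zeilberger \cite{zeilberger}.

\medskip

Fischer \cite{operator} showed that the monotone triangles with bottom row $(k_1,\ldots,k_n)$ are
counted by the polynomial
\begin{equation}
\label{operator}
\alpha(n;k_1,\ldots,k_n)=\prod_{1\le p<q\le n}(\id-E_p+E_pE_q)\prod_{1\le p<q\le n}\frac{k_q-k_p}{q-p},
\end{equation}
where $E_p$ replaces $k_p$ by $k_p+1$. Its degree in each variable is less than $n$. Throughout,
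$c,d,h$ are non--negative integers with $n=c+d+h$, and $[n]=\{1,\ldots,n\}$. The numbers
$A(n;s;i)$, for $s\in[n]^c$ and $i\in[n]^d$, are defined by
\begin{multline}
\label{expansion}
\alpha(n;k_1,\ldots,k_c,c+1,\ldots,n-d,k_{n-d+1},\ldots,k_n)
=\sum_{s\in[n]^c}\sum_{i\in[n]^d}A(n;s;i)\\
\times\prod_{l=1}^c(-1)^{s_l-1}\binom{k_{c+1-l}-c-1}{s_l-1}
\prod_{l=1}^d\binom{k_{n-d+l}-n+d-2+i_l}{i_l-1}.
\end{multline}
We identify strictly increasing sequences with sets, and let $T(n;s;i)$ be the number of monotone
$(d,n-c)$--trapezoids with top row $i$ and bottom row $[n]\setminus s$. Our starting point is
\cite[Theorem~1]{trapezoids}:
\begin{equation}
\label{fischer}
A(n;s;i)=T(n;s;i)\qquad\text{if $s$ and $i$ are strictly increasing.}
\end{equation}

\medskip

This accounts for $\binom nc\binom nd$ of the $n^{c+d}$ coefficients. The others occur in the linear
relations between refined enumerations in \cite{fischerromik,trapezoids,linear}, and it is pointed out
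in \cite[Section~1.2]{linear} that a combinatorial meaning for them is missing. For $c=0$ and $d=2$,
Fischer and Romik \cite[Theorems~1 and~6]{fischerromik} wrote them as alternating sums of trapezoid
numbers. The formulas derived from the six--vertex model, such as those in
\cite{ayyerromik,behrend,colomopronko}, concern actual rows and columns of alternating sign matrices, and
hence strictly increasing indices. The {\it values} of $\alpha$ at arbitrary integer points have signed
interpretations due to Fischer \cite{trees} and Riegler \cite{riegler}. Taking differences of these
gives signed sums for the coefficients, but the sums do not reduce to trapezoids in the situation
of \eqref{fischer}.

\medskip

The main purpose of this paper is to extend \eqref{fischer} to all indices. We say that a row
is {\it twisted} if its non--zero entries read
$$-1,1,\;-1,1,\;\ldots,\;-1,1,\;1,$$
with any number of pairs $-1,1$, possibly none. Let $\mathcal M(n;c,d)$ be the set of $n\times n$
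matrices in which the first $d$ and the last $c$ rows are twisted, while the other $h$ rows and all
columns are alternating.

Each twisted row carries a variable. The $r$--th row from the top carries $u_{d+1-r}$ for $r\le d$, and
the $r$--th row from the bottom carries $v_{c+1-r}$ for $r\le c$. Consider an entry of a twisted row
with variable $u$. Let $\rho$ be the sum of the entries to its left. Let $\kappa$ be the sum of the entries
above it if it lies in the first $d$ rows, and the sum of the entries below it if it lies in the last $c$
rows. An entry $1$ has weight $1$, an entry $-1$ has weight $-(1-u+u^2)$, and the weight of an entry $0$ is
given by the following table.
\begin{equation}
\label{table}
\begin{array}{c|ccc}
 & \rho=-1 & \rho=0 & \rho=1\\ \hline
\kappa=0 & u-1 & u & 1\\
\kappa=1 & -u & 1-u & 1
\end{array}
\end{equation}
The weight $\wt(M)$ is the product of the weights of all entries in the twisted rows of $M$. We
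abbreviate $u^{i-1}=u_1^{i_1-1}\cdots u_d^{i_d-1}$, and likewise for other sequences.

\begin{theo}
\label{all}
For all non--negative integers $c,d$ with $c+d\le n$,
$$
\sum_{s\in[n]^c}\sum_{i\in[n]^d}A(n;s;i)\,v^{s-1}u^{i-1}=\sum_{M\in\mathcal M(n;c,d)}\wt(M).
$$
If $s$ and $i$ are strictly increasing, then the matrices whose weight contains $v^{s-1}u^{i-1}$ are in
bijection with the trapezoids in \eqref{fischer}, and each of them contributes $1$.
\end{theo}

For example, the matrices in $\mathcal M(3;0,2)$ that contribute to the coefficient of $u_2^0$ are
$$
\begin{pmatrix}1&0&0\\0&1&0\\0&0&1\end{pmatrix},\qquad
\begin{pmatrix}1&0&0\\0&0&1\\0&1&0\end{pmatrix},\qquad
\begin{pmatrix}1&0&0\\-1&1&1\\1&0&0\end{pmatrix}.
$$
Their weights $1-u_1$, $(1-u_1)u_1$ and $-(1-u_1+u_1^2)$ add up to $u_1-2u_1^2$. Thus $A(3;-;a,1)$ is
$0,1,-2$ for $a=1,2,3$, in accordance with $\alpha(3;1,k,1)=(k-1)-2\binom k2$.

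\medskip

Repeated indices alone do not require signs. Put $e(i)=e_{i_1}+\dots+e_{i_d}$, where
$e_1,\ldots,e_n$ are the unit vectors of $\mathbb Z^n$.

\begin{theo}
\label{weak}
Let $h\ge1$, and let $s\in[n]^c$ and $i\in[n]^d$ be weakly increasing. Then $A(n;s;i)$ is the number of
$h\times n$ matrices with alternating rows $r_1,\ldots,r_h$ such that
$e(i)+r_1+\dots+r_t\in\{0,1\}^n$ for $0<t<h$ and
$$e(i)+r_1+\dots+r_h+e(s)=(1,\ldots,1).$$
\end{theo}

If $s$ is strictly increasing, these matrices are just the trapezoids in \eqref{fischer}, where now the top row
may have repeated entries. The condition $h\ge1$ is needed, since $A(3;1;1,1)=-1$.

\medskip

Reflecting trapezoids shows that $T(n;s;i)=T(n;\bar s;\bar\imath)$, where
$\bar\imath=(n+1-i_d,\ldots,n+1-i_1)$. Fischer and Romik \cite[Theorem~2]{fischerromik} discovered that
this symmetry holds for all coefficients $A(n;-;a,b)$, with the single exception
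\begin{equation}
\label{exception}
A(n;-;n-1,1)-A(n;-;n,2)=A_{n-1}.
\end{equation}
This near--symmetry is one ingredient of the behaviour whose extension to $d>2$ is asked for in
\cite[Section~6]{trapezoids}. It extends as follows.

\begin{theo}
\label{symmetry}
Let $s\in[n]^c$ and $i\in[n]^d$ satisfy $s_p-s_q<h$ and $i_p-i_q<h$ for all $p<q$. Then
$$A(n;s;i)=A(n;\bar s;\bar\imath).$$
For all $c,h\ge0$ and $d\ge2$, the identity fails for some strictly increasing $s$ and some $i$ with
$\max_{p<q}(i_p-i_q)=h$.
\end{theo}

The best conceivable extension of \eqref{fischer} would identify every coefficient, up to an overall
sign, with the size of a set of combinatorial objects. Following Ikenmeyer, Pak and Panova \cite{ipp},
we take this to mean that $|A(n;s;i)|$ is a $\mathsf{\#P}$ function, with $n$ given in unary. In other
words, we only ask for objects of polynomial size that can be recognized in polynomial time. Our last
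theorem rules this out under a standard assumption. For a Boolean circuit $C$, let
$\gap(C)=\sum_\xi(-1)^{C(\xi)}$, summed over all inputs $\xi$.

\begin{theo}
\label{hard}
From a Boolean circuit $C$ one can compute in polynomial time a sequence $i\in[d]^d$ and a positive
integer $K$ such that, for all $c,h\ge0$ and $n=c+d+h$,
$$A(n;1,\ldots,c;i_1+n-d,\ldots,i_d+n-d)=K\,A_h\gap(C).$$
Under many--one reductions, deciding whether $A(n;s;i)=0$ is $\mathsf{C_=P}$--complete, and deciding
whether $A(n;s;i)>0$ is $\mathsf{PP}$--complete. In particular, $|A(n;s;i)|$ is not in $\mathsf{\#P}$ unless
the polynomial hierarchy collapses to its second level.
\end{theo}

Theorem~\ref{all} is proved in Sections~\ref{equations} and~\ref{sorting}, with \eqref{operator} and
\eqref{fischer} as the only inputs. Theorems~\ref{weak}, \ref{symmetry} and~\ref{hard} are the subject of
Sections~\ref{weaksec}, \ref{symsec} and~\ref{hardsec}, respectively.

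\section{How do the coefficients behave when two indices are exchanged?}
\label{equations}

We set $w(x,y)=1-x+xy$ and
$$
W_m=\prod_{1\le p<q\le m}w(x_p,x_q),\qquad V_m=\prod_{1\le p<q\le m}(x_q-x_p).
$$
Moreover, $\asym g=\sum_{\sigma\in S_m}\sgn\sigma\cdot g(x_{\sigma(1)},\ldots,x_{\sigma(m)})$, the
coefficient of $x^a$ in $g$ is denoted by $[x^a]g$, and $|i|$ is the sum of the entries of $i$.

An array $f(i_1,\ldots,i_d)$ of rational numbers, indexed by positive integers, is said to be
{\it $n$--admissible} if it vanishes outside $[n]^d$ and if, for any two adjacent positions $l,l+1$,
\begin{equation}
\label{exchange}
f(\ldots,a,b,\ldots)-f(\ldots,a,b+1,\ldots)+f(\ldots,a+1,b+1,\ldots)
\end{equation}
is antisymmetric in $(a,b)$. Define a linear functional on formal power series in $x_1,\ldots,x_d$ by
$L_f(g)=\sum_i f(i)\,[x^{i-1}]g$. Then the condition on \eqref{exchange} says that
\begin{equation}
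\label{functional}
L_f\bigl(w(x_{l+1},x_l)\,g\bigr)=0\qquad\text{whenever $g$ is symmetric in $x_l,x_{l+1}$.}
\end{equation}
For $c=0$, the following lemma is contained in \cite[Section~1.4]{linear}.

\begin{lem}
\label{admissible}
Extended by zero, $A(n;s;i)$ is $n$--admissible as a function of $i$ for each $s$, and as a function
of $s$ for each $i$.
\end{lem}

\begin{proof}
Let $\delta_p=\id-E_p^{-1}$ and $\Delta_p=E_p-\id$. By \eqref{expansion}, for all positive indices,
$A(n;s;i)$ is the value of
$$\prod_{l=1}^c(-\Delta_{c+1-l})^{s_l-1}\prod_{l=1}^d\delta_{n-d+l}^{i_l-1}\;\alpha$$
at the point with $k_1=\dots=k_c=c+1$, $k_{n-d+1}=\dots=k_n=n-d$, and $k_p=p$ otherwise. By
\eqref{operator}, the polynomial $w(E_{p+1},E_p)\alpha$ is antisymmetric in $k_p,k_{p+1}$. Furthermore,
$$
w(\delta_{p+1},\delta_p)=E_p^{-1}E_{p+1}^{-1}\,w(E_{p+1},E_p),\qquad
w(-\Delta_p,-\Delta_{p+1})=w(E_{p+1},E_p).
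$$
Take $p=n-d+l$ for the assertion on $i$, and $p=c-l$ for the assertion on $s$. In both cases the
left--hand side of \eqref{functional} is the value of a polynomial that is antisymmetric in
$k_p,k_{p+1}$ at a point with $k_p=k_{p+1}$.
\end{proof}

\begin{lem}
\label{structure}
Let $f$ be $n$--admissible. There are numbers $b_j$, indexed by the strictly increasing $j\in[n]^d$,
such that
\begin{equation}
\label{bj}
L_f(g)=\sum_j b_j\,[x^{j-1}]\asym(g\,W_d)
\end{equation}
for all $g$. The array $f$ is determined by its values at strictly increasing sequences. If more than
$m$ entries of $i$ exceed $n-m$ for some $m\ge0$, then $f(i)=0$.
\end{lem}

\begin{proof}
Let $L'(g)=L_f(g/W_d)$. The product $w(x_{l+1},x_l)W_d$ is symmetric in $x_l,x_{l+1}$ and has constant
term $1$. By \eqref{functional}, $L'$ therefore vanishes on all series that are symmetric in
$x_l,x_{l+1}$. Hence $L'$ changes its sign when two variables are interchanged. It also vanishes on the
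multiples of each $x_l^n$, and \eqref{bj} follows with $b_j=L'(x^{j-1})$.

For strictly increasing $j$, \eqref{bj} shows that $f(j)$ is $b_j$ plus a fixed linear combination of the
$b_k$ with $|k|>|j|$. So these values determine all $b_j$. Under the last hypothesis, no monomial of
$x^{i-1}W_d$ has distinct exponents that are all less than $n$.
\end{proof}

We write $g\equiv g'$ for two series in $x_1,\ldots,x_m$ if $\asym((g-g')W_m)=0$. For series $g$ in $m$
variables and $g'$ in $m'$ variables, let
$$g\otimes g'=g(x_1,\ldots,x_m)\,g'(x_{m+1},\ldots,x_{m+m'}).$$
The relation $\equiv$ is preserved under multiplication by symmetric series. Also, $g\equiv0$ implies
$g\otimes g'\equiv0$ and $g'\otimes g\equiv0$, because $W_{m+m'}/(W_m\otimes W_{m'})$ is symmetric in each
of the two groups of variables. We shall use two instances:
\begin{equation}
\label{basic}
x_2\equiv1+x_1x_2\quad\text{in two variables,}\qquad 1\equiv0\quad\text{in three variables.}
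\end{equation}
The first holds since $w(x_2,x_1)W_2$ is symmetric. As for the second, $W_3$ has degree $2$ in each
variable, so only its terms with exponents $0,1,2$ in some order survive antisymmetrization. These terms
are $-2x_1^2x_2-x_1x_2^2-x_1^2x_3$, and thus $\asym W_3=(2-1-1)V_3=0$.

\section{From arbitrary indices to twisted rows}
\label{sorting}

Let $j$ be a strictly increasing sequence in $[n]$, possibly empty. We say that a twisted row $r$ of
length $n$ {\it fits} $j$ if $e(j)+r\in\{0,1\}^n$, and then denote the set with this indicator vector
by $j*r$. Let $\wt(r\mid j)$ be the weight of $r$ in the variable $u$, where $\kappa$ is read off from
$e(j)$. The next lemma explains what happens when an arbitrary index is put in front of $j$.

\begin{lem}
\label{insertion}
Up to an element of the ideal generated by the powers $x_l^n$,
$$\frac1{1-ux}\otimes x^{j-1}\equiv\sum_{r\text{ fits }j}\wt(r\mid j)\,x^{(j*r)-1}.$$
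\end{lem}

\begin{proof}
For $a\ge0$, let $\phi_{m,a}=\prod_{l=1}^m x_l^a/(1-ux_l)$. We claim that
\begin{equation}
\label{moves}
\begin{aligned}
\phi_{1,a}&=x^a+u\,\phi_{1,a+1},\\
\phi_{1,a}\otimes x^a&\equiv(1-u)\,x^a\otimes\phi_{1,a+1}-(1-u+u^2)\,\phi_{2,a+1},\\
\phi_{2,a}&\equiv x^a\otimes\phi_{1,a+1}+(u-1)\,\phi_{2,a+1},\\
\phi_{2,a}\otimes x^a&\equiv-u\,x^a\otimes\phi_{2,a+1}.
\end{aligned}
\end{equation}
Since we may multiply by symmetric monomials, it suffices to treat $a=0$. The first line is clear.
By \eqref{basic},
\begin{align*}
x^0\otimes\phi_{1,1}&=\phi_{2,0}\,x_2(1-ux_1)\equiv\phi_{2,0}\,\bigl(1+(1-u)x_1x_2\bigr),\\
\phi_{1,0}\otimes x^0&=\phi_{2,0}\,(1-ux_2)\equiv\phi_{2,0}\,(1-u-ux_1x_2).
\end{align*}
As $\phi_{2,1}=x_1x_2\phi_{2,0}$ and $(1-u)^2+u=1-u+u^2$, this gives the second and the third line. In
three variables every symmetric series is $\equiv0$, and $x_2x_3\equiv(1+x_1x_2)x_3\equiv x_3$. Therefore
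\begin{align*}
\phi_{2,0}\otimes x^0&=\phi_{3,0}\,(1-ux_3)\equiv-u\,\phi_{3,0}\,x_3,\\
x^0\otimes\phi_{2,1}&=\phi_{3,0}\,x_2x_3(1-ux_1)\equiv\phi_{3,0}\,x_3,
\end{align*}
which gives the fourth line.

Now start with $\phi_{1,0}\otimes x^{j-1}$ and go through the columns from left to right. After $a$
columns we have a weighted sum of terms
$$x^{k-1}\otimes\phi_{1-\rho,a}\otimes x^{(j\setminus[a])-1},$$
one for each possible choice of the first $a$ entries of $r$. Here $\rho\in\{-1,0,1\}$ is the sum of these
entries, and $k\subseteq[a]$ is the set of columns in which $e(j)+r$ has a $1$. If $\rho=1$, then the middle
factor is empty, and we continue the row with zeros of weight $1$. Otherwise we apply one of the four
lines of \eqref{moves}. In this order, they belong to
$(\rho,\kappa)=(0,0),(0,1),(-1,0),(-1,1)$, where $\kappa=1$ if and only if $a+1\in j$. The terms on the
right--hand side correspond exactly to the values of the next entry that keep $e(j)+r$ in $\{0,1\}$ and
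the partial sum at least $-1$, and their coefficients are the weights of that entry. After $n$ columns,
the terms with $\rho\ne1$ are divisible by some $x_l^n$. The terms with $\rho=1$ correspond to the twisted
rows that fit $j$.
\end{proof}

We can now complete the proof of Theorem~\ref{all}. For strictly increasing $j\in[n]^d$, consider the
$d\times n$ matrices with twisted rows whose partial column sums lie in $\{0,1\}$ and whose rows add up
to $e(j)$. Weight them like the first $d$ rows of a matrix in $\mathcal M(n;c,d)$, and let $\gamma(i,j)$ be
the coefficient of $u^{i-1}$ in their total weight. We apply Lemma~\ref{insertion} $d$ times, from right
to left, to
$$\frac1{1-u_1x}\otimes\dots\otimes\frac1{1-u_dx}=\sum_i u^{i-1}x^{i-1}.$$
This gives $x^{i-1}\equiv\sum_j\gamma(i,j)x^{j-1}$ up to an element of the ideal generated by the $x_l^n$.
By Lemma~\ref{structure}, every $n$--admissible array thus satisfies
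\begin{equation}
\label{straighten}
f(i)=\sum_j\gamma(i,j)f(j).
\end{equation}
Using this for $i$ and for $s$, and then \eqref{fischer}, we obtain
\begin{equation}
\label{double}
A(n;s;i)=\sum_{t,j}\gamma(s,t)\,\gamma(i,j)\,T(n;t;j),
\end{equation}
where $t\in[n]^c$ and $j\in[n]^d$ are strictly increasing.

Cut a matrix in $\mathcal M(n;c,d)$ into its first $d$ rows, its last $c$ rows and the rest. If the first two
parts have column sums $e(j)$ and $e(t)$, then the possible middle parts correspond to the trapezoids
with top row $j$ and bottom row $[n]\setminus t$. Hence \eqref{double} is the identity in
Theorem~\ref{all}.

Finally, suppose that $a$ is smaller than all entries of $j$, and that $u^{a-1}$ occurs in $\wt(r\mid j)$.
The first $a$ entries of $r$ cannot all be $0$, as the weight would then be divisible by $u^a$. None of them
is $-1$, as $r$ fits $j$. So the first non--zero entry of $r$ is $1$, and $r$ is a unit vector $e_b$ with
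$b\le a$. Its weight is $u^{b-1}$, which forces $b=a$. By induction, for strictly increasing $s$ and $i$
the contributing matrices are precisely those that begin with the rows $e_{i_d},\ldots,e_{i_1}$ and end
with the rows $e_{s_1},\ldots,e_{s_c}$, and each contributes $1$. This proves Theorem~\ref{all}.

\section{Weakly increasing indices}
\label{weaksec}

Let $h\ge1$, and let $T'(n;s;i)$ be the number of matrices in Theorem~\ref{weak}. It equals $A(n;s;i)$ for
strictly increasing $s$ and $i$, by \eqref{fischer}. Reversing the order of the rows shows that both $T'$
and, by Theorem~\ref{all}, $A$ are invariant under interchanging $s$ and $i$.

Suppose that $i$ is weakly increasing and that $(a,a)$ is its last pair of equal neighbours. We claim that
both $f=A(n;s;\cdot)$ and $f=T'(n;s;\cdot)$ satisfy
\begin{equation}
\label{three}
f(\ldots,a,a,\ldots)=
\begin{cases}
f(\ldots,a,a+1,\ldots)-f(\ldots,a+1,a+1,\ldots)&\text{if }a<n,\\
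0&\text{if }a=n.
\end{cases}
\end{equation}
The sequences on the right are again weakly increasing, so Theorem~\ref{weak} then follows by downward
induction on $|s|+|i|$. For $A$, the claim is the case $a=b$ of \eqref{exchange}.

For $T'$, fix $r_2,\ldots,r_h$ and put $\lambda=(1,\ldots,1)-e(s)-r_2-\dots-r_h$. Then
$r_1=\lambda-e(i)$, and the only condition that involves $i$ is that this row be alternating. The other
conditions imply that no entry of $\lambda$ exceeds $1$; for $h=1$ this is automatic. If $a=n$, then $r_1$ ends
in a negative entry and is not alternating.

Let $a<n$, and let $\rho_0=0,\rho_1,\ldots,\rho_n$ be the partial sums of the row $r_1$ that belongs to
$(\ldots,a,a+1,\ldots)$. The other two sequences give the same partial sums, except that $\rho_a$ is
replaced by $\rho_a-1$ and by $\rho_a+1$. We may assume that the common partial sums are as required,
because otherwise none of the three rows is alternating. Since $a$ and $a+1$ both occur in the sequence,
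$$1\ge\rho_{a-1}\ge\rho_a\ge\rho_{a+1}\ge0.$$
Thus the row for $(\ldots,a,a+1,\ldots)$ is alternating, and so is exactly one of the other two. This
proves \eqref{three} and Theorem~\ref{weak}.

\section{Near--symmetry}
\label{symsec}

We shall identify the two sides of Theorem~\ref{symmetry} with coefficients in the expansions of one
rational function at $\infty$ and at $0$. For a strictly increasing sequence $k=(k_1,\ldots,k_m)$ of
positive integers, consider the symmetric polynomial
$$F_k(x_1,\ldots,x_m)=\asym(x^kW_m)/V_m.$$
These are special cases of the polynomials studied by Fischer and Schreier-Aigner \cite{aigner}, and they
are closely related to Borodin's symmetric rational functions \cite{borodin}. The first part of the next lemma is their known
branching rule, and the second part rests on a wheel condition as in \cite{fjmm}. We include the proofs.

\begin{lem}
\label{F}
{\rm(a)} $F_k(x_1,\ldots,x_{m-1},1)=\sum_jF_j(x_1,\ldots,x_{m-1})$, where $j$ ranges over the strictly
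increasing sequences that interlace $k$.

{\rm(b)} For $m\ge2$, the function $F_k(z,1-1/z,x_3,\ldots,x_m)$ is a polynomial, and it is divisible by
$z\prod_{l=3}^m w(x_l,z)$.
\end{lem}

\begin{proof}
(a) We sort the terms of $\asym(x^kW_m)$ by the position $r$ that is taken by $x_m=1$. Since $w(x,1)=1$
and $w(1,x)=x$, the assertion becomes
\begin{equation}
\label{branch}
\prod_{l=1}^{m-1}(1-x_l)\sum_jx^j\equiv
\sum_{r=1}^m\prod_{l=1}^{r-1}x_l^{k_l}\prod_{l=r}^{m-1}\bigl(-x_l^{k_{l+1}+1}\bigr).
\end{equation}
Sum over all $j$ with $k_l\le j_l\le k_{l+1}$ and remove the cases $j_l=j_{l+1}=k_{l+1}$ by
inclusion--exclusion. Then the left--hand side becomes a sum over the tilings of the positions
$1,\ldots,m-1$ by three kinds of tiles. A tile $\mathsf L$ at $l$ has weight $x_l^{k_l}$, a tile $\mathsf R$ at
$l$ has weight $-x_l^{k_{l+1}+1}$, and a tile $\mathsf D$ at $l,l+1$ has weight
$-(1-x_l)(1-x_{l+1})(x_lx_{l+1})^{k_{l+1}}$. The weights of $\mathsf{RL}$ and $\mathsf D$ at $l,l+1$ add
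up to
$$-(x_lx_{l+1})^{k_{l+1}}w(x_{l+1},x_l)\equiv0.$$
Group together the tilings that become equal when each $\mathsf D$ is replaced by $\mathsf{RL}$. Every group
then has total weight $\equiv0$, except for the single tilings
$\mathsf L\cdots\mathsf L\mathsf R\cdots\mathsf R$. This is \eqref{branch}.

(b) Put $z'=1-1/z$ and $z''=1/(1-z)$. The polynomial $F_k$ is the sum of
$$\prod_{a}y_a^{k_a}\prod_{a<b}\frac{w(y_a,y_b)}{y_b-y_a}$$
over all orderings $(y_1,\ldots,y_m)$ of its arguments. As $w(z,z')=0$, only the orderings with $y_a=z'$,
$y_b=z$ and $a<b$ contribute. For these, $(z')^{k_a}z^{k_b}$ vanishes at $z=0$ to the order
$k_b-k_a\ge1$. Moreover $w(z',z)/(z-z')=1$, and all other factors are regular at $z=0$. Our function is
a Laurent polynomial in $z$, so it is a polynomial divisible by $z$. Finally,
$w(z,z')=w(z',z'')=w(z'',z)=0$, so every term vanishes for $x_l=z''$. This gives the divisibility by the
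irreducible polynomials $w(x_l,z)=1-x_l(1-z)$.
\end{proof}

For $k$ of length $d+h$, we set
$$R_k(x_1,\ldots,x_d)=F_k(x_1,\ldots,x_d,1,\ldots,1)\,V_d/W_d.$$
Let $[x^i]_0R_k$ be the coefficient of $x^i$ in its Taylor series. Let $[x^i]_\infty R_k$ be the coefficient
in its expansion as a Laurent series in $1/x_1,\ldots,1/x_d$.

\begin{lem}
\label{contour}
If $i_p-i_q<h$ for all $p<q$, then $[x^i]_0R_k=[x^i]_\infty R_k$.
\end{lem}

\begin{proof}
For $0\le q\le d$, let $I_q$ be the normalized contour integral of $R_k\prod_lx_l^{-i_l-1}$ over the torus
with $|x_l|=1/3$ for $l\le q$ and $|x_l|=5$ for $l>q$. The polynomial $W_d$ has no zero on these tori, and
the two coefficients are $I_d$ and $I_0$. We show that $I_{q-1}=I_q$.

Fix all variables but $x_q$; we may assume that they are distinct. The poles $x_q=1/(1-x_l)$ with $l>q$
have modulus at most $1/4$. So the only possible poles in the annulus $1/3\le|x_q|\le5$ are the simple poles
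$x_q=1-1/x_p$ with $p<q$. We compute the residue at one of them, writing $z=x_p$ and $z'=1-1/z$. We have
$$w(z,x)=z(x-z'),\qquad w(x,z')=(z-x)/z,\qquad w(z',x)=w(x,z)/z.$$
Hence the factors of $V_d/W_d$ that link a further variable $x_l$ with $x_p$ and $x_q$ multiply to
$$
-\frac{w(z,x_l)}{w(x_l,z)}\quad(l<p),\qquad 1\quad(p<l<q),\qquad\frac{x_l-z}{w(x_l,z)}\quad(l>q).
$$
By Lemma~\ref{F}(b) and $w(1,z)=z$, the value of $F_k$ is $z^{h+1}\prod_{l\ne p,q}w(x_l,z)$ times a
polynomial. Thus these denominators cancel. The residue is the product of a polynomial, of factors that do
not depend on $z$ and are regular on the torus, and of
$$
z^{h+1}\,\frac{z'-z}{z}\,z^{-i_p-1}(z')^{-i_q-1}
=-\frac{1-z+z^2}{(z-1)^{i_q+1}}\;z^{h-1-(i_p-i_q)}.
$$
By assumption this is holomorphic for $|z|<1$, so the integral of the residue over $z$ vanishes.
\end{proof}

Let $i$ and $j$ be strictly increasing sequences of length $d$, and consider $R_j=\asym(x^jW_d)/W_d$. Its
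expansion at $0$ is $\asym x^j$ plus terms of higher total degree, and its expansion at $\infty$ is
$\asym x^j$ plus terms of lower total degree. Lemma~\ref{contour} with $h=0$ therefore gives
\begin{equation}
\label{orthogonal}
[x^i]_0R_j=[x^i]_\infty R_j=\begin{cases}1&\text{if }i=j,\\0&\text{otherwise.}\end{cases}
\end{equation}
(Tracy and Widom \cite{tracywidom} proved a relation of this type for the exclusion process.)

Now let $s$ be strictly increasing and $k=[n]\setminus s$. We claim that, for all $i\in[n]^d$,
\begin{equation}
\label{two}
A(n;s;i)=[x^i]_\infty R_k\qquad\text{and}\qquad A(n;\bar s;i)=[x^{\bar\imath}]_0R_k.
\end{equation}
(For $c=0$ and strictly increasing $i$, compare the integral representation in \cite{colomopronko}.) By
Lemma~\ref{F}(a), $R_k=\sum_jT(n;s;j)R_j$. So \eqref{two} holds for strictly increasing $i$, by
\eqref{orthogonal}, \eqref{fischer} and $T(n;\bar s;i)=T(n;s;\bar\imath)$. In view of
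Lemma~\ref{structure}, it remains to check that the right--hand sides are $n$--admissible.

If the variables of $W_d$ are permuted and the result is divided by $W_d$, the quotient is a power series in
the $x_l$, and also a power series in the $1/x_l$. Hence all exponents in the expansion of $R_k$ at $0$ are
at least $1$, and all exponents in its expansion at $\infty$ are at most $\max k\le n$. This is the required
vanishing. Next, $w(x_l,x_{l+1})R_k$ is antisymmetric in $x_l,x_{l+1}$. In either expansion, its
coefficient of $x_l^{a+1}x_{l+1}^{b+1}$ is the expression \eqref{exchange}, formed with the coefficients
of $R_k$. Finally, replacing $f(i)$ by $f(\bar\imath)$ turns \eqref{exchange} at $(a,b)$ into
\eqref{exchange} at $(n-b,n-a)$, which preserves the antisymmetry. This proves \eqref{two}.

\medskip

Lemma~\ref{contour} and \eqref{two} give the identity in Theorem~\ref{symmetry} when $s$ is strictly
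increasing. Since $A(n;s;i)=A(n;i;s)$, it also holds when $i$ is strictly increasing. In general, we
combine these two cases with \eqref{straighten}:
\begin{align*}
A(n;s;i)&=\sum_t\gamma(s,t)A(n;\bar t;\bar\imath)
=\sum_{t,j}\gamma(s,t)\gamma(\bar\imath,j)\,T(n;t;\bar\jmath)\\
&=\sum_j\gamma(\bar\imath,j)A(n;s;\bar\jmath)
=\sum_j\gamma(\bar\imath,j)A(n;\bar s;j)=A(n;\bar s;\bar\imath).
\end{align*}

\medskip

It remains to show that the threshold is sharp. Let $d\ge2$ and $N=h+2$. As functions of $(a,b)$, both
\begin{gather*}
A(n;n-c+1,\ldots,n;\,1,\ldots,d-2,\,a+d-2,\,b+d-2),\\
A(n;1,\ldots,c;\,a+c,\,b+c,\,n-d+3,\ldots,n)
\end{gather*}
are $N$--admissible. Indeed, the first vanishes outside $[N]^2$ by \eqref{two} and the bound $\max k=n-c$
on the exponents, and the second by the last assertion of Lemma~\ref{structure} with $m=d-2$. For $a<b$
both are equal to $T(N;-;a,b)$, because $d-2$ diagonals of the trapezoid are forced. Hence both are equal
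to $A(N;-;a,b)$ for all $a,b$. The indices of the first at $(N-1,1)$ are the reflections of the indices of the
second at $(N,2)$, and they satisfy $\max_{p<q}(i_p-i_q)=h$. By \eqref{exception}, the two values differ by
$A_{h+1}$. (For $N=2$, \eqref{exception} can be read off from $\alpha(2;k_1,k_2)=k_2-k_1+1$.) This completes
the proof of Theorem~\ref{symmetry}.

\section{Can the signs be avoided?}
\label{hardsec}

For a series $g$ in $m$ variables, let $\langle g\rangle$ be the constant term of $\asym(g)/V_m$. Thus
$\langle x^a\rangle$ is the sign of $a$ if $a$ is a permutation of $(0,1,\ldots,m-1)$, and it is $0$
otherwise. By \eqref{bj}, a $d$--admissible array with $d$ indices satisfies
$f(i)=f(1,\ldots,d)\,\langle x^{i-1}W_d\rangle$. The left--hand side of the following identity is such an
array, and by \eqref{fischer} its value at $(1,\ldots,d)$ is $A_h$. Consequently,
\begin{equation}
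\label{padding}
A(n;1,\ldots,c;i_1+n-d,\ldots,i_d+n-d)=A_h\,\langle x^{i-1}W_d\rangle.
\end{equation}
We show that, up to an explicit factor, every coefficient of every graph polynomial in the sense of
\cite{alontarsi} is of the form $\langle x^{i-1}W_d\rangle$.

\begin{lem}
\label{graph}
Consider a multigraph on $[N]$ with edge set $\mathcal E$, without loops and isolated vertices. Let
$r_1,\ldots,r_N$ be non--negative integers with sum $|\mathcal E|$, and put
$d=2+\sum_v\bigl(2^{r_v}(\deg v+2)-2\bigr)$. For either choice of the sign, one can construct
$i\in[d]^d$ in time polynomial in $d$ such that
$$
\langle x^{i-1}W_d\rangle=\pm\prod_{v=1}^Nr_v!\cdot[t^r]\prod_{\{a<b\}\in\mathcal E}(t_b-t_a).
$$
\end{lem}

\begin{proof}
We construct a word of length $d$ whose positions are partitioned into {\it blocks} of sizes $1$, $2$ and
$3$. For each vertex $v$, start with a word that has one position for each edge at $v$. Then perform the
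following step $r_v$ times: if the current word $U$ has length $m$, replace it by
$$\circ\;U\;\circ\;\underbrace{\bullet\cdots\bullet}_{m-1}\;\circ,$$
where the three positions $\circ$ form a new triple and each $\bullet$ is a new singleton. Concatenate the
words of the vertices $1,\ldots,N$, and append two more singletons. The two positions that belong to an
edge form a pair. Let $\lambda_v$ be the sum of the variables $x_p$ over the $\deg v$ initial positions of
the vertex $v$.

List the blocks in some order. For a position $p$, let $o_p$ be the total size of the blocks that are listed
before the block of $p$. We set $i_p=o_p+2$ if $p$ is the middle element of a triple, and $i_p=o_p+1$
otherwise.

For non--negative exponents $a$, the sequence $o+a$ is a permutation of $(0,\ldots,d-1)$ if and only if, on
each block $B$, the sequence $a$ is a permutation of $(0,\ldots,|B|-1)$. This is seen by going through the
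list of blocks backwards. It follows that
$$
\langle x^{i-1}W_d\rangle=\varepsilon\,\Lambda\Bigl(W_d\prod_{\text{triples }p_1<p_2<p_3}x_{p_2}\Bigr),
$$
where $\Lambda$ applies $\langle\cdot\rangle$ to the variables of each block separately, and $\varepsilon$ is
the sign of the permutation that lists the positions block by block. Interchanging two singletons in the
list changes $\varepsilon$, so we are free to choose it.

The functional $\Lambda$ vanishes on the ideal $J$ generated by the elementary symmetric polynomials of
positive degree in the variables of the individual blocks. This ideal contains $x_p^{|B|}$ for $p\in B$, all
monomials of degree $4$ in the variables of a triple, and all symmetric polynomials in $x_1,\ldots,x_d$
without constant term. From now on we compute modulo $J$. Since $x_p^3=0$, we have
$w(x_p,x_q)=(1-x_p)(1+x_px_q)(1+x_p^2x_q)$. The product of the middle factors over all $p<q$ is
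symmetric, and so
$$W_d=\prod_{p=1}^d(1-x_p)^{d-p}\Bigl(1+x_p^2\sum_{q>p}x_q\Bigr).$$
The last factor is $1$ unless $p$ lies in a triple.

Let $p_1<p_2<p_3$ be a triple of the vertex $v$, and put $Y=x_{p_2}\prod_{l=1}^3(1-x_{p_l})^{d-p_l}$. We
have $x_{p_2}^3=0$ and $x_{p_2}x_{p_1}^2=-x_{p_2}x_{p_3}^2$. Hence the three factors of $W_d$ that belong to
the triple, multiplied by $x_{p_2}$, give
\begin{equation}
\label{triple}
Y-x_{p_2}x_{p_3}^2\sum_{p_1<q\le p_3}x_q=Y-x_{p_2}x_{p_3}^2\,\lambda_v.
\end{equation}
Indeed, apart from the initial positions of $v$, the range of $q$ consists of $p_2$, $p_3$, singletons and
entire triples, and none of these contributes.

After the replacements \eqref{triple}, the variables of each triple occur only in its own factor. By
construction $p_2-p_1=m+1$ and $p_3-p_2=m$ for some $m$. Removing a symmetric factor with constant
term $1$, we find
$$
\langle Y\rangle=\bigl\langle x_2(1-x_1)^{m+1}(1-x_3)^{-m}\bigr\rangle=-\binom{m+1}2+\binom{m+1}2=0.
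$$
Thus each triple of $v$ contributes the factor $-\lambda_v$. On the remaining variables, $\Lambda$ only
sees terms of degree $|\mathcal E|$. This is already the degree of $\prod_v\lambda_v^{r_v}$, so the remaining
powers of $1-x_p$ can be dropped. Finally,
$$\prod_v\lambda_v^{r_v}=\prod_vr_v!\cdot[t^r]\exp\Bigl(\sum_vt_v\lambda_v\Bigr),$$
and the pair $p<q$ of an edge $\{a<b\}$ contributes $\langle\exp(t_ax_p+t_bx_q)\rangle=t_b-t_a$. This
proves the formula, with the sign $\varepsilon(-1)^{|\mathcal E|}$.
\end{proof}

Next we write $\gap(C)$ as a coefficient of a graph polynomial with all $r_v\le3$. We may assume that $C$
consists of NAND gates and that every input enters some gate. Introduce a $0/1$ unknown for each input and
for the output of each gate. For a gate $g$ with inputs $y,y'$ and output $y''$, introduce one more $0/1$
unknown $y_g$ and the equation
$$y+y'+2y''+y_g=3.$$
Given $y$ and $y'$, it has exactly one solution, and in this solution $y''$ is the correct output. For an
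unknown $y$, let $g_1,\ldots,g_m$ be the gates in whose equations it occurs, each repeated according to the
coefficient of $y$. Put $P_y=t'_{g_1}\cdots t'_{g_m}\pm t_{g_1}\cdots t_{g_m}$, with the minus sign only for the
output of the circuit. Then
$$\gap(C)=\Bigl[\prod_gt_g^3(t'_g)^2\Bigr]\prod_yP_y.$$
Now apply the following three identities in turn, with new auxiliary variables at each application:
\begin{align*}
P_y&=[z_1\cdots z_m]\;(t'_{g_m}z_m\pm t_{g_m}z_1)\prod_{l=1}^{m-1}(t'_{g_l}z_l+t_{g_l}z_{l+1}),\\
ab\pm a'b'&=[\zeta^2\eta^2]\;(\zeta-\eta)(\zeta+\eta)(\zeta+a)(\zeta+b)(\eta\mp a')(\eta+b'),\\
a+b&=[\theta]\;(a-\theta)(\theta-b).
\end{align*}
This expresses $\gap(C)$ as the coefficient of a monomial in a product of polynomially many differences of
two distinct variables. The monomial has the same degree as the product, and its exponents are at most
$3$. Lemma~\ref{graph} and \eqref{padding} now give the first assertion of Theorem~\ref{hard}, with
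$K=\prod_vr_v!$.

\medskip

Recall from \cite{ffk} that $\mathsf{GapP}$ consists of the differences of two $\mathsf{\#P}$ functions, and
that the languages in $\mathsf{C_=P}$ and $\mathsf{PP}$ are the sets $\{f=0\}$ and $\{f>0\}$, respectively,
with $f\in\mathsf{GapP}$. Expanding the weights in Theorem~\ref{all} into signed monomials shows that
$A(n;s;i)$ is in $\mathsf{GapP}$. Conversely, for $f\in\mathsf{GapP}$ and an input $x$, one can construct in
polynomial time a circuit $C$ with $\gap(C)=2f(x)$. This gives both completeness statements. If
$|A(n;s;i)|$ is in $\mathsf{\#P}$, then its vanishing is in $\mathsf{coNP}$, and so
$\mathsf{C_=P}=\mathsf{coNP}$. This equality implies that the polynomial hierarchy collapses to its second
level, see \cite[Section~3.1]{ipp}. The proof of Theorem~\ref{hard} is complete.

\section{Remarks}

For $d=2$ and $b<p<q$, the only twisted row that leads from $(b)$ to $(p,q)$ is $-e_b+e_p+e_q$. Its weight is
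$-u^{b-1}(1-u+u^2)(u-1)^{p-b-1}u^{q-p-1}$, and therefore
$$\gamma\bigl((a,b),(p,q)\bigr)=(-1)^{a+q+1}\left(\binom{p-b+1}{q-a}-\binom{p-b-1}{q-a-1}\right).$$
These are the numbers that appear in \cite[Theorem~1]{fischerromik}. In this sense twisted rows are the
objects behind the formula of Fischer and Romik.

\begin{rem}
The proof of Lemma~\ref{admissible} only uses that $k_1,\ldots,k_c$ are evaluated at a common point, and
likewise $k_{n-d+1},\ldots,k_n$. Hence \eqref{straighten} remains valid if these two points and the middle
arguments $k_{c+1},\ldots,k_{n-d}$ are chosen arbitrarily. In particular, it extends the interpretation by
matrices with three prescribed sides in \cite[Section~2.4]{linear} to arbitrary indices.
\end{rem}

The sequences constructed in Lemma~\ref{graph} have repeated entries and many descents. By
Theorem~\ref{weak}, repetitions alone are harmless when $c+d<n$. We do not know whether the vanishing problem
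remains $\mathsf{C_=P}$--complete for sequences with distinct entries, or for sequences with a bounded number
of descents.

\end{document}
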